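\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{propn}{Proposition}[section]
\newtheorem{thm}[propn]{Theorem}
\newtheorem{lemma}[propn]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}
\numberwithin{equation}{section}

\newcommand{\Al}{\mathsf{A}}
\newcommand{\Bil}{\mathsf{B}}
\newcommand{\El}{\mathsf{E}}
\newcommand{\hil}{\mathsf{h}}
\newcommand{\kil}{\mathsf{k}}
\newcommand{\Kil}{\mathsf{K}}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\Comp}{\mathbb{C}}
\newcommand{\Rplus}{\mathbb{R}_+}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\khat}{\wh{\kil}}
\newcommand{\hhat}{\wh{\hil}}
\newcommand{\ve}{\varepsilon}
\newcommand{\counit}{\epsilon}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
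\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Convolution cocycles without stochastic calculus]
{Quantum stochastic convolution cocycles\\ without stochastic calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the Lindsay--Skalski characterisation of
Markov-regular, completely positive, contractive quantum stochastic
convolution cocycles on a $C^*$-hyperbialgebra. The stochastic generator is
obtained from one difference quotient, and is decomposed by means of an
approximate identity for the kernel of the counit. For the converse, the
cocycle is written down in closed form in terms of the convolution powers of a
representation. The same formula yields the characterisation of *-homomorphic
cocycles on a $C^*$-bialgebra. The proofs use neither quantum stochastic
integration, nor the theory of standard cocycles, nor any theorem on
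derivations.
\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns the infinitesimal description of quantum L\'evy processes
and of their completely positive relatives. A quantum stochastic convolution
cocycle on a $C^*$-hyperbialgebra $(\El,\Delta,\counit)$ is an adapted family
of completely bounded maps $l_t$, from $\El$ to the operators on Fock space,
for which
\[
l_0=\counit(\cdot)I,\qquad l_{s+t}=l_s\star(\sigma_s\circ l_t),
\]
where $\sigma$ is the time shift. Lindsay and Skalski proved that the
Markov-regular, completely positive, contractive cocycles are exactly the
solutions of the equations $dl_t=l_t\star d\Lambda_\varphi(t)$ whose
coefficient $\varphi$ has a certain form (\cite[Theorem 5.1]{LS2}). They also
identified the coefficients of the *-homomorphic cocycles on a $C^*$-bialgebra
(\cite[Theorem 6.2]{LS2}). We give elementary proofs of both theorems, with
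the same hypotheses and conclusions. In particular the noise dimension space
is arbitrary, and nothing is assumed separable.

The two theorems carry Sch\"urmann's algebraic theory (\cite{Sch}) into the
topological setting. The original proofs convert $l$, by the so-called
$R$-map, into a standard cocycle on $\El$. They then invoke the theory of
completely positive standard cocycles (\cite{LP}, \cite{LW1}, \cite{LW2},
\cite{LW3}), which rests on quantum stochastic calculus and on the
Christensen--Evans theorem (\cite{CE}). The homomorphic case needs in addition
the multiplicativity criterion of \cite{LW4}, and theorems of Ringrose and
Christensen on derivations. Skalski found a derivation of the structure of
$\varphi$ which avoids the Christensen--Evans theorem (\cite{Sk}). It starts
from a cocycle already known to have a completely bounded generator, passes
through the $R$-map and a lemma of \cite{LP}, and treats finite-dimensional
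noise first. The extension to multiplier bialgebras in \cite{LS3} again
proceeds by reduction to standard cocycles. For a more recent treatment of the
latter, through semigroups, see \cite{LW5}.

The proof given here consists of two formulae. The first is
\[
\varphi(x)=\lim_{t\to0}\,t^{-1}J_t^*\big(l_t(x)-\counit(x)I\big)J_t,
\]
where the range of $J_t$ consists of the vacuum and the constant one-particle
vectors on $[0,t[$. Each of these quotients is visibly completely positive on
$\Ker\counit$. Since $\Ker\counit$ is an ideal of codimension one, the form of
$\varphi$ follows in a few lines. The second formula is
\[
l_t(x)=X_t^*\Big(\bigoplus_{n\geq0}I\ot\rho^{\star n}(x)\Big)X_t,
\]
where $\rho$ is a representation and $X_t$ is a contraction given explicitly
on exponential vectors. It settles at once the existence of the solution, its
complete positivity, its contractivity and, where appropriate, its
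multiplicativity.

Each formula has antecedents. Lindsay showed how to differentiate a standard
cocycle directly when it and its adjoint are H\"older continuous with exponent
$1/2$ (\cite{Li}). Proposition~\ref{diff} adapts his method, with the
Kadison--Schwarz inequality supplying the estimate, and no originality is
claimed for that idea. The scaling in the quotient is the one used for random
walk approximation (see \cite{LS4}). Operators such as $X_t$ are known from
the description of local cocycles of CCR flows (\cite{Bh}, \cite{BBLS},
\cite{Wi}). Conjugating a number process by Weyl operators is the
Hudson--Parthasarathy construction of the Poisson process (\cite{HP}; see
\cite{Fr} for Poisson processes on *-bialgebras). Stochastic Stinespring
decompositions appear in \cite{Be} and \cite{GLW}, and for convolution
cocycles on a $C^*$-bialgebra in \cite{Sk}, where they are deduced from the
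characterisation of generators. The saving here comes from reversing that
order, by verifying the decomposition directly, and from reading the structure
of $\varphi$ off the difference quotient.

Section~\ref{sec:prelim} contains the definitions and the textbook facts on
which we rely. In Section~\ref{sec:qsde} the relevant differential equations
are solved in closed form. Completely positive cocycles are characterised in
Section~\ref{sec:cp}, and homomorphic ones in Section~\ref{sec:hom}. An
appendix contains a direct proof of the algebraic fact about structure maps
which is needed in Section~\ref{sec:hom}.

\subsection*{Notation}
Inner products are linear on the right, tensor products of operator algebras
are spatial, and QS abbreviates `quantum stochastic'. Representations are
*-homomorphisms, not necessarily unital. For a Hilbert space $\hil$ put
$\hhat=\Comp\oplus\hil$, and for $c\in\hil$ put $\wh c=\binom1c$; these
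vectors span $\hhat$. Let $e_0=\binom10$, and let $P$ be the projection of
$\hhat$ onto $\hil$ (denoted $\Delta^{QS}$ in \cite{LS2}). For $\chi\in\hhat$
set
\begin{equation}\label{G}
G_\chi=P+|e_0\ra\la\chi|+|\chi\ra\la e_0|,
\quad\text{so that}\quad
\la\wh{c'},G_\chi\wh c\,\ra=\la c',c\ra+\la\chi,\wh c\,\ra+\la\wh{c'},\chi\ra.
\end{equation}
\emph{Every selfadjoint $G\in B(\hhat)$ with $PGP=P$ is of the form $G_\chi$}:
take $\chi=Ge_0-\frac12\la e_0,Ge_0\ra e_0$.

A \emph{step function} is a function on $\Rplus$ which is constant on each of
finitely many intervals $[r,s[$ partitioning $\Rplus$. Vectors are also
regarded as constant functions. Finally,
$\Sigma^n_t=\{(s_1,\dots,s_n):0\leq s_1<\dots<s_n<t\}$, with Lebesgue measure,
and $\Sigma^0_t$ is a point of mass one.

\section{Operator algebra and Fock space preliminaries}\label{sec:prelim}

In this section we set out the objects to be studied, and list what will be
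taken for granted.

\subsection{Standard facts (\cite{Pau}, \cite{Ped})}
A completely positive map $\psi$ from a unital $C^*$-algebra to $B(\hil)$ has
the Stinespring form $T^*\rho(\cdot)T$, with $\rho$ a unital representation
and $T$ bounded. If $\psi$ is contractive then it obeys the Kadison--Schwarz
inequality $\psi(x)^*\psi(x)\leq\psi(x^*x)$. Completely bounded maps may be
tensored, and tensor products of completely positive contractions, or of
*-homomorphisms, are of the same kind. Every $C^*$-algebra has an approximate
identity of positive contractions, and its positive linear functionals are
bounded.

We also use the elementary fact that a one-parameter semigroup $(u_t)$ in a
unital Banach algebra, with $\|u_t-1\|\to0$ as $t\to0$, has the form
$u_t=\exp(t\gamma)$.

\subsection{Convolution}
A \emph{$C^*$-hyperbialgebra} is a unital $C^*$-algebra $\El$ with a unital
completely positive map $\Delta:\El\to\El\ot\El$ and a character $\counit$
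such that
\[
(\Delta\ot\id)\circ\Delta=(\id\ot\Delta)\circ\Delta,\qquad
(\counit\ot\id)\circ\Delta=\id=(\id\ot\counit)\circ\Delta.
\]
It is a \emph{$C^*$-bialgebra} if $\Delta$ is multiplicative. Completely
bounded maps $\alpha_i:\El\to B(\hil_i)$ have the convolution
$\alpha_1\star\alpha_2=(\alpha_1\ot\alpha_2)\circ\Delta:\El\to
B(\hil_1\ot\hil_2)$. Its matrix elements between simple tensors are the
convolutions of those of $\alpha_1$ and $\alpha_2$. Under convolution $\El^*$
is a Banach algebra with unit $\counit$, and we put
$\alpha^{\star0}=\counit$.

For a step function $a:\Rplus\to\El^*$, the ordered exponential
\begin{equation}\label{dyson}
U_t[a]=\sum_{n\geq0}\int_{\Sigma^n_t}a(s_1)\star\dots\star a(s_n)\,ds_1\cdots ds_n
\end{equation}
solves the equation
\begin{equation}\label{ode}
u_t(x)=\counit(x)+\int_0^t\big(u_s\star a(s)\big)(x)\,ds
\qquad(x\in\El,\ t\geq0).
\end{equation}
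There is no other pointwise continuous solution $u:\Rplus\to\El^*$. Indeed,
the difference of two solutions is bounded in norm on $[0,t]$, by $M$ say, by
the uniform boundedness principle. Iteration improves this bound to
$M(t\sup\|a\|)^n/n!$ for every $n$. In particular, if $a$ takes the values
$a_1,\dots,a_m$ on consecutive intervals which partition $[0,t[$ and have
lengths $\tau_1,\dots,\tau_m$, then
\begin{equation}\label{product}
U_t[a]=\exp_\star(\tau_1a_1)\star\dots\star\exp_\star(\tau_ma_m).
\end{equation}
Hence, for any scalar step function $b$,
\begin{equation}\label{scalar}
U_t[a-b\counit]=e^{-\int_0^tb}\,U_t[a].
\end{equation}

\subsection{Fock space (\cite{Gu}, \cite{Par})}
We realise the symmetric Fock space over $L^2([0,t[;\hil)$ as
\[
\Fock_t(\hil)=\bigoplus_{n\geq0}L^2(\Sigma^n_t)\ot\hil^{\ot n}.
\]
For a step function $f:\Rplus\to\hil$, the exponential vector $\ve_t(f)$ has
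$n$th component $f(s_1)\ot\dots\ot f(s_n)$. These vectors are total, and
$\la\ve_t(f'),\ve_t(f)\ra=\exp\int_0^t\la f',f\ra$. The vacuum is
$\Omega=\ve_t(0)$. Define
\[
J_t:\hhat\to\Fock_t(\hil),\qquad \tbinom zc\mapsto z\Omega+1_{[0,t[}\ot c.
\]
Since $\|\ve_t(c)-J_t\wh c\,\|^2=e^{t\|c\|^2}-1-t\|c\|^2$, we have
\begin{equation}\label{J}
J_t^*J_t=|e_0\ra\la e_0|+tP,\qquad
\|\ve_t(c)-J_t\wh c\,\|=O(t)\ \text{ as }t\to0.
\end{equation}

From now on $\El$ is a $C^*$-hyperbialgebra, $\kil$ is an arbitrary Hilbert
space, and $\Fock_t=\Fock_t(\kil)$. A \emph{process} on $\El$ is a family
$l=(l_t)_{t\geq0}$ in which $l_t$ maps $\El$ linearly to operators in
$\Fock_t$ defined on the span of the vectors $\ve_t(f)$, and for which
\[
\lambda_t^{f',f}(x):=e^{-\int_0^t\la f',f\ra}
\big\la\ve_t(f'),l_t(x)\ve_t(f)\big\ra
\]
is measurable in $t$. Tensoring with the identity operator after time $t$
turns these into the adapted processes of \cite{LS2}. A process is determined
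by the functionals $\lambda_t^{f',f}$. It is called completely bounded,
completely positive, and so on, if every $l_t$ is a map $\El\to B(\Fock_t)$
with that property.

We identify $\Fock_{s+t}$ with $\Fock_s\ot\Fock_t$ by
$\ve_{s+t}(f)=\ve_s(f)\ot\ve_t(f(s+\cdot))$. This identification absorbs the
time shift.

\begin{defn}
A \emph{QS convolution cocycle} is a completely bounded process $l$ with
$l_0=\counit$ and $l_{s+t}=l_s\star l_t$ for $s,t\geq0$. Equivalently,
\begin{equation}\label{cocycle}
\lambda_0^{f',f}=\counit,\qquad
\lambda_{s+t}^{f',f}=\lambda_s^{f',f}\star\lambda_t^{f'(s+\cdot),f(s+\cdot)}
\end{equation}
for all step functions $f',f$. Thus $\lambda^{c',c}$ is a semigroup in $\El^*$
for all $c',c\in\kil$. The cocycle is \emph{Markov-regular} if $\lambda^{0,0}$
is norm continuous.
\end{defn}

\section{Explicit solution of coalgebraic QS differential equations}
\label{sec:qsde}

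In this section we solve in closed form the equations which will turn out to
govern our cocycles. For a bounded linear map $\varphi:\El\to B(\khat)$ and
step functions $f',f$, let $\varphi^{f',f}$ be the $\El^*$-valued step
function $s\mapsto\la\wh{f'}(s),\varphi(\cdot)\wh f(s)\ra$. A process $l$ is a
\emph{weak solution} of
\[
dl_t=l_t\star d\Lambda_\varphi(t),\qquad l_0=\counit(\cdot)I,
\]
if each $\lambda^{f',f}$ is a pointwise continuous $\El^*$-valued solution
of~\eqref{ode} with $a=\varphi^{f',f}$. This is the definition in
\cite[Section 3]{LS2}, after division by the inner product of the exponential
vectors. As there, we express it by writing $l=l^\varphi$.

\begin{lemma}\label{unique}
Let $\varphi:\El\to B(\khat)$ be bounded and linear, and let $l$ be a process.
\begin{enumerate}[\upshape(a)]
\item $l=l^\varphi$ if and only if $\lambda_t^{f',f}=U_t[\varphi^{f',f}]$ for
all $f',f$ and $t$. In particular there is at most one weak solution.
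\item If $l$ is completely bounded, then $l=l^\varphi$ if and only if $l$ is a
QS convolution cocycle with $\lambda_t^{c',c}=\exp_\star(t\varphi^{c',c})$ for
all $c',c\in\kil$ and $t\geq0$. In that case $l$ is Markov-regular and
determines $\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the uniqueness of solutions of~\eqref{ode}. For (b), the
products~\eqref{product} satisfy~\eqref{cocycle}. Conversely, applying
\eqref{cocycle} at the discontinuities of $f'$ and $f$ expresses
$\lambda_t^{f',f}$ as such a product. The last assertion follows because the
vectors $\wh c$ span $\khat$.
\end{proof}

For a representation $(\rho,\Kil)$ of $\El$, define
\[
N_t:\El\to B(\Fock_t(\Kil)),\qquad
N_t(x)=\bigoplus_{n\geq0}I_{L^2(\Sigma^n_t)}\ot\rho^{\star n}(x).
\]
Each $\rho^{\star n}$ is a completely positive contraction, which is unital if
$\rho$ is and multiplicative if $\Delta$ is. The same therefore holds for
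$N_t$. Comparison with~\eqref{dyson} shows that, for $\Kil$-valued step
functions $g',g$,
\begin{equation}\label{N}
\big\la\ve_t(g'),N_t(\cdot)\ve_t(g)\big\ra=U_t\big[\la g',\rho(\cdot)g\ra\big].
\end{equation}

\begin{propn}\label{construct}
Let $(\rho,\Kil)$ be a representation of $\El$, let $T\in B(\khat;\Kil)$ and
$\chi\in\khat$ satisfy $T^*T\leq G_\chi$, and put
$\varphi=T^*\rho(\cdot)T-\counit(\cdot)G_\chi$. Then
\begin{equation}\label{X}
X_t\ve_t(f)=e^{-\int_0^t\la\chi,\wh f\,\ra}\,\ve_t(T\wh f\,)
\end{equation}
defines a contraction $X_t:\Fock_t\to\Fock_t(\Kil)$, which is isometric if
$T^*T=G_\chi$. The weak solution $l^\varphi$ exists and is given by
\begin{equation}\label{formula}
l^\varphi_t(x)=X_t^*N_t(x)X_t.
\end{equation}
Consequently it is a Markov-regular, completely positive, contractive QS
convolution cocycle.
\end{propn}

\begin{proof}
Let $S=(G_\chi-T^*T)^{1/2}$, and consider the vectors
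\[
v(f)=e^{-\int_0^t\la\chi,\wh f\,\ra}\,\ve_t(T\wh f\,)\ot\ve_t(S\wh f\,)
\in\Fock_t(\Kil)\ot\Fock_t(\khat).
\]
By~\eqref{G},
\[
\la v(f'),v(f)\ra=\exp\int_0^t\Big(\la\wh{f'},G_\chi\wh f\,\ra
-\la\chi,\wh f\,\ra-\la\wh{f'},\chi\ra\Big)=\la\ve_t(f'),\ve_t(f)\ra.
\]
So $\ve_t(f)\mapsto v(f)$ extends to an isometry $V$, and
$X_t=(I\ot\la\Omega|)V$ is a contraction satisfying~\eqref{X}. If $S=0$ then
$X_t$ is isometric.

Now define $l_t=X_t^*N_t(\cdot)X_t$, a completely positive contraction. By
\eqref{G}, \eqref{N} and~\eqref{scalar},
\[
\lambda_t^{f',f}=e^{-\int_0^t\la\wh{f'},G_\chi\wh f\,\ra}\;
U_t\big[\la T\wh{f'},\rho(\cdot)T\wh f\,\ra\big]=U_t[\varphi^{f',f}].
\]
Lemma~\ref{unique} gives the remaining assertions.
\end{proof}

\section{Completely positive convolution cocycles}\label{sec:cp}

In this section we show that Proposition~\ref{construct} accounts for every
Markov-regular, completely positive, contractive cocycle. For a completely
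positive contractive process $l$, and $t>0$, put
\[
m_t(x)=l_t(x)-\counit(x)I,\qquad \varphi_t(x)=t^{-1}J_t^*m_t(x)J_t.
\]
Then $\|m_t\|\leq2$ and $m_t(x)^*=m_t(x^*)$. Since $\counit$ is a character,
\begin{equation}\label{defect}
m_t(x^*y)-\counit(y)m_t(x)^*-\ol{\counit(x)}\,m_t(y)-m_t(x)^*m_t(y)
=l_t(x^*y)-l_t(x)^*l_t(y).
\end{equation}

\begin{propn}\label{diff}
Let $l$ be a Markov-regular, completely positive, contractive QS convolution
cocycle on $\El$. As $t\to0$, $\varphi_t$ converges, pointwise in the weak
operator topology, to a bounded linear map $\varphi:\El\to B(\khat)$, and
$l=l^\varphi$. Moreover\textup{:}
\begin{enumerate}[\upshape(a)]
\item $\varphi(1)\leq0$\textup{;}
\item $\varphi$ is completely positive on $\Ker\counit$\textup{;}
\item $P\big(\varphi(x)+\counit(x)I\big)P\geq0$ whenever $x\geq0$.
\end{enumerate}
\end{propn}

\begin{proof}
Let $0<t\leq1$ and $\|x\|\leq1$. The semigroup $\lambda^{0,0}$ is an
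exponential, so $|\la\Omega,m_t(x)\Omega\ra|\leq Ct$ for some constant $C$.
For $y=x$ the right side of~\eqref{defect} is nonnegative, by the
Kadison--Schwarz inequality. Taking vacuum expectations gives
$\|m_t(x)\Omega\|^2\leq3Ct$, and the same bound holds for $m_t(x)^*$.

For $v=z\Omega+u\in\Fock_t$ with $u\perp\Omega$, write
$|v|_t=t^{1/2}|z|+\|u\|$. The preceding bounds, together with $\|m_t\|\leq2$,
give
\[
|\la v',m_t(x)v\ra|\leq C'\,|v'|_t\,|v|_t,\qquad C'=\max\{C,\sqrt{3C},2\}.
\]
Now $|J_t\zeta|_t\leq\sqrt{2t}\,\|\zeta\|$ for $\zeta\in\khat$, and
$|\ve_t(c)-J_t\wh c\,|_t=O(t)$ by~\eqref{J}. Therefore
$\|\varphi_t\|\leq2C'$ and, in the norm of $\El^*$,
\[
e^{t\la c',c\ra}\big(\lambda_t^{c',c}-\counit\big)
=\big\la\ve_t(c'),m_t(\cdot)\ve_t(c)\big\ra
=t\,\varphi_t^{c',c}+O(t^{3/2})
\qquad(c',c\in\kil).
\]
In particular $\|\lambda_t^{c',c}-\counit\|\to0$, so
$\lambda_t^{c',c}=\exp_\star(t\gamma_{c',c})$ for some
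$\gamma_{c',c}\in\El^*$. Dividing the last display by $t$ then shows that
$\varphi_t^{c',c}\to\gamma_{c',c}$. The vectors $\wh c$ span $\khat$ and the
$\varphi_t$ are uniformly bounded, so the limit $\varphi$ exists and is
bounded. As $\varphi^{c',c}=\gamma_{c',c}$, Lemma~\ref{unique}(b) gives
$l=l^\varphi$.

Finally, $m_t(1)\leq0$ and, by~\eqref{J},
\[
\varphi_t=t^{-1}J_t^*l_t(\cdot)J_t-\counit(\cdot)\big(t^{-1}|e_0\ra\la e_0|+P\big).
\]
Thus every $\varphi_t$ satisfies (a), (b) and (c), and these properties pass
to the limit.
\end{proof}

\begin{lemma}\label{decompose}
Let $\varphi:\El\to B(\khat)$ be a bounded linear map with properties
\textup{(a)--(c)} above. Then $\varphi=\psi-\counit(\cdot)G_\chi$ for some
completely positive $\psi:\El\to B(\khat)$ and some $\chi\in\khat$.
\end{lemma}

\begin{proof}
Let $(a_i)$ be an approximate identity of positive contractions for the ideal
$\Ker\counit$, and put
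\[
\psi_i(x)=\varphi(a_ixa_i)+\counit(x)\,P\big(\varphi(1-a_i^2)+I\big)P.
\]
The first term is completely positive by (b). So is the second, by (c) applied
to $1-a_i^2$. The net $(\psi_i)$ is bounded, so it has a cluster point $\psi$
for pointwise weak operator convergence, and $\psi$ is completely positive.

For $x\in\Ker\counit$ we have $a_ixa_i\to x$, so $\psi(x)=\varphi(x)$. Hence
$\varphi=\psi-\counit(\cdot)G$, where $G=\psi(1)-\varphi(1)$ is selfadjoint.
Also $P\psi_i(1)P=P\varphi(1)P+P$ for every $i$. Thus $PGP=P$, and so
$G=G_\chi$ for some $\chi$.
\end{proof}

We can now prove the main theorem, which is Theorem 5.1 of \cite{LS2}.

\begin{thm}\label{main}
For a process $l$ on a $C^*$-hyperbialgebra $\El$, the following conditions
are equivalent\textup{:}
\begin{enumerate}[\upshape(i)]
\item $l$ is a QS convolution cocycle which is Markov-regular, completely
positive and contractive\textup{;}
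\item $l=l^\varphi$ for a completely bounded map $\varphi:\El\to B(\khat)$
such that $\varphi(1)\leq0$ and
\[
\varphi=\psi-\counit(\cdot)\big(P+|e_0\ra\la\chi|+|\chi\ra\la e_0|\big),
\]
with $\psi:\El\to B(\khat)$ completely positive and $\chi\in\khat$\textup{;}
\item $l=l^\varphi$ for a map $\varphi$ such that
\begin{equation}\label{triple}
\varphi(x)=\begin{bmatrix}\la\xi|\\ D^*\end{bmatrix}
\big(\rho(x)-\counit(x)I_\Kil\big)
\begin{bmatrix}|\xi\ra&D\end{bmatrix}+\counit(x)\varphi(1)
\qquad(x\in\El),
\end{equation}
where $(\rho,\Kil)$ is a representation of $\El$, $\xi\in\Kil$,
$D\in B(\kil;\Kil)$ is a contraction, and $\varphi(1)$ is a nonpositive
operator whose lower right corner is $D^*D-I_\kil$.
\end{enumerate}
When they hold, $l$ is given by~\eqref{formula}, with
$T=\begin{bmatrix}|\xi\ra&D\end{bmatrix}$ and $G_\chi=T^*T-\varphi(1)$.
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii). Combine Proposition~\ref{diff} and
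Lemma~\ref{decompose}. The decomposition shows that $\varphi$ is completely
bounded.

(ii)$\Rightarrow$(iii). Write $\psi=T^*\rho(\cdot)T$ with $\rho$ unital, and
write $T=\begin{bmatrix}|\xi\ra&D\end{bmatrix}$. Then
$\varphi(1)=T^*T-G_\chi$, which gives~\eqref{triple}. The lower right corner
of $\varphi(1)$ is $D^*D-I_\kil$. It is nonpositive, so $D$ is a contraction.

(iii)$\Rightarrow$(i). Put $T=\begin{bmatrix}|\xi\ra&D\end{bmatrix}$ and
$G=T^*T-\varphi(1)$. Then $G$ is selfadjoint and $PGP=P$, so $G=G_\chi$ for
some $\chi$. Moreover $T^*T\leq G_\chi$, and~\eqref{triple} reads
$\varphi=T^*\rho(\cdot)T-\counit(\cdot)G_\chi$. Proposition~\ref{construct}
now gives both (i) and the final assertion.
\end{proof}

\begin{rem}
The proof also gives a description involving no auxiliary data: the stochastic
generators of the cocycles in (i) are exactly the bounded linear maps with
properties (a)--(c) of Proposition~\ref{diff}.
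\end{rem}

\section{Homomorphic convolution cocycles}\label{sec:hom}

In this section we deduce the characterisation of *-homomorphic cocycles. The
It\^o correction term in the structure relation comes from the following
expansion of~\eqref{formula}.

\begin{lemma}\label{expand}
Let $l=l^\varphi$ be as in Proposition~\textup{\ref{construct}}. For all
$x\in\El$ and $\zeta\in\khat$,
\[
\|m_t(x)J_t\zeta-J_tP\varphi(x)\zeta\|=O(t)\quad\text{as }t\to0.
\]
\end{lemma}

\begin{proof}
Write $\chi=\binom\alpha h$ and $T=\begin{bmatrix}|\xi\ra&D\end{bmatrix}$.
Taking inner products with the vectors $\ve_t(f)$ and using~\eqref{X}, we find
that
\[
X_t^*\ve_t(\eta)=e^{t(\la\xi,\eta\ra-\alpha)}\ve_t(D^*\eta-h)
\qquad(\eta\in\Kil).
\]
Let $\approx$ denote equality up to a vector of norm $O(t)$. By~\eqref{J},
\eqref{X} and the contractivity of $X_t$,
\[
X_tJ_t\wh c\approx J_t\tbinom1{T\wh c},\qquad
N_t(x)J_t\tbinom z\eta=J_t\tbinom{\counit(x)z}{\rho(x)\eta},\qquad
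X_t^*J_t\tbinom z\eta\approx J_t\tbinom z{D^*\eta-zh}.
\]
The last relation is obtained first for $z=1$, and then in general by
linearity. Composing the three relations and subtracting
$\counit(x)J_t\wh c$ gives
\[
m_t(x)J_t\wh c\approx
J_t\binom0{D^*\rho(x)T\wh c-\counit(x)(c+h)}=J_tP\varphi(x)\wh c.
\]
The vectors $\wh c$ span $\khat$, so this suffices.
\end{proof}

The next result is Theorem 6.2 of \cite{LS2}.

\begin{thm}\label{hom}
For a process $l$ on a $C^*$-bialgebra $\Bil$, the following conditions are
equivalent, either with or without the clauses in brackets\textup{:}
\begin{enumerate}[\upshape(i)]
\item $l$ is a QS convolution cocycle which is Markov-regular and
*-homomorphic \textup{[}and unital\/\textup{];}
\item $l=l^\varphi$ for a completely bounded map $\varphi:\Bil\to B(\khat)$
such that
\begin{equation}\label{structure}
\varphi(x^*y)=\counit(y)\varphi(x)^*+\ol{\counit(x)}\,\varphi(y)
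+\varphi(x)^*P\varphi(y)
\end{equation}
for all $x,y$ \textup{[}and $\varphi(1)=0$\textup{];}
\item $l=l^\varphi$ where, for some $c\in\kil$ and some
\textup{[}unital\/\textup{]} representation $\pi$ of $\Bil$ on $\kil$,
\begin{equation}\label{implemented}
\varphi(x)=\begin{bmatrix}\la c|\\ I_\kil\end{bmatrix}
\big(\pi(x)-\counit(x)I_\kil\big)
\begin{bmatrix}|c\ra&I_\kil\end{bmatrix}.
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii). A *-homomorphism is a completely positive contraction.
So, by Section~\ref{sec:cp}, $l=l^\varphi$ where $\varphi=\lim\varphi_t$ has
the form considered in Proposition~\ref{construct}. The right side
of~\eqref{defect} now vanishes. Hence, for $\zeta',\zeta\in\khat$,
\[
\big\la\zeta',\big(\varphi_t(x^*y)-\counit(y)\varphi_t(x)^*
-\ol{\counit(x)}\,\varphi_t(y)\big)\zeta\big\ra
=t^{-1}\big\la m_t(x)J_t\zeta',m_t(y)J_t\zeta\big\ra.
\]
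By Lemma~\ref{expand} and~\eqref{J}, the right side is
$\la\varphi(x)\zeta',P\varphi(y)\zeta\ra+O(t^{1/2})$. Letting $t\to0$
gives~\eqref{structure}. If $l$ is unital then $\varphi_t(1)=0$ for all $t$,
so $\varphi(1)=0$.

(ii)$\Rightarrow$(iii). This is Theorem~\ref{app} below. The lower right
corner of $\varphi(1)$ is $\pi(1)-I_\kil$, so $\pi$ is unital if
$\varphi(1)=0$.

(iii)$\Rightarrow$(i). Apply Proposition~\ref{construct} with $\rho=\pi$,
$T=\begin{bmatrix}|c\ra&I_\kil\end{bmatrix}$ and
$\chi=\binom{\|c\|^2/2}{c}$. Here $T^*T=G_\chi$, so $X_t$ is isometric. Its
range contains every $\ve_t(c+f)$, so it is unitary; in fact it is a Weyl
operator. Since $\Delta$ is multiplicative, $N_t$ is a *-homomorphism, which
is unital if $\pi$ is. Hence so is $l_t=X_t^*N_t(\cdot)X_t$.
\end{proof}

\begin{rems}
(1) The reconstruction theorem of \cite[Section 7]{LS2} also follows. Let
$\gamma$ be a linear functional on $\Bil$ which is positive on $\Ker\counit$
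and vanishes at $1$. It is bounded, so Lemma~\ref{decompose}, with
$\kil=\{0\}$, gives $\gamma=\psi-\psi(1)\counit$ for a positive functional
$\psi$. The GNS triple $(\pi,\kil,c)$ of $\psi$, inserted
in~\eqref{implemented}, yields a unital *-homomorphic cocycle with
$\lambda_t^{0,0}=\exp_\star(t\gamma)$.

(2) Lindsay and Skalski also solve the equation for arbitrary completely
bounded coefficients on operator space coalgebras, and show that the solutions
are strong ones. Those results are not part of Theorems~\ref{main}
and~\ref{hom}, and are neither used nor reproved here.
\end{rems}

\section*{Appendix: $\counit$-structure maps}
\setcounter{propn}{0}
\renewcommand{\thepropn}{A.\arabic{propn}}

In this appendix we prove the unital case of \cite[Theorem A.6]{LS2}, which is
the case needed above. An approximate identity for $\Ker\counit$ is also used
in \cite{LS2}, to prepare for Christensen's theorem. Here a standard weak
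compactness argument extracts the implementing vector from it directly.
Positivity on $\Ker\counit$ replaces Ringrose's theorem as the source of
boundedness; compare \cite{SV}.

\begin{thm}\label{app}
Let $\counit$ be a character on a unital $C^*$-algebra $\Al$. Every linear map
$\varphi:\Al\to B(\khat)$ satisfying~\eqref{structure} has the
form~\eqref{implemented}, for some $c\in\kil$ and some representation $\pi$ of
$\Al$ on $\kil$.
\end{thm}

\begin{proof}
Taking adjoints in~\eqref{structure} shows that
$\varphi(x^*y)^*=\varphi(y^*x)$. With $y=1$ this says that $\varphi$ preserves
adjoints. We may therefore write
\[
\varphi(x)=\begin{bmatrix}\gamma(x)&\la\delta(x^*)|\\
|\delta(x)\ra&\nu(x)\end{bmatrix},
\qquad \pi:=\nu+\counit(\cdot)I_\kil.
\]
Relation~\eqref{structure} then says that $\pi$ is a representation, and that
\begin{align*}
\delta(xy)&=\counit(y)\delta(x)+\pi(x)\delta(y),\\
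\gamma(xy)&=\counit(y)\gamma(x)+\counit(x)\gamma(y)+\la\delta(x^*),\delta(y)\ra.
\end{align*}
For $x\in\Ker\counit$ we have $\gamma(x^*x)=\|\delta(x)\|^2$. So $\gamma$ is
positive, and hence bounded, on the $C^*$-algebra $\Ker\counit$. It follows
that $\delta$ is bounded on $\Ker\counit$, and therefore on $\Al$.

Let $(a_i)$ be an approximate identity of positive contractions for
$\Ker\counit$, and let $c$ be a weak cluster point of the bounded net
$\big(\delta(a_i-1)\big)$. For every $x\in\Al$,
\[
\delta(x)-\nu(x)\delta(a_i-1)=\delta\big((x-\counit(x)1)(1-a_i)\big)\to0,
\]
so $\delta(x)=\nu(x)c$.

The functional $\la c,\nu(\cdot)c\ra$ therefore satisfies the same identity as
$\gamma$. Their difference $d$ thus obeys
$d(xy)=\counit(y)d(x)+\counit(x)d(y)$. Hence $d$ vanishes at $1$ and at $x^*x$
for every $x\in\Ker\counit$. These elements span $\Al$, so $d=0$, which
proves~\eqref{implemented}.
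\end{proof}

\end{document}
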